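\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\Ma{{\mathbb M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\vph{\varphi}
\def\om{\omega}
\def\De{\Delta}
\def\La{\Lambda}
\def\oti{\otimes}
\def\haA{\hat{A}}
\def\haM{\hat{M}}
\def\tM{\widetilde{M}}

\begin{document}

\title[Amenability and superharmonic elements]
{Amenable Discrete Quantum Groups and Superharmonic Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Tomatsu, and independently E. Blanchard and S. Vaes, proved that a
discrete quantum group with an invariant mean is strongly Voiculescu
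amenable. We give a short proof, in which the mean is applied directly
to the logarithmic gradient of a Green function. Apart from the basic
structure of discrete quantum groups, the argument uses a geometric
series and the monotonicity and concavity of the matrix logarithm.
Neither unimodularity nor countability is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equivalence of two notions of amenability for a
discrete quantum group: the existence of an invariant mean, and the
existence of almost invariant vectors for the multiplicative unitary.
The second is called strong Voiculescu amenability, or coamenability of
the dual. Z.-J. Ruan \cite{Ruan} proved the equivalence for discrete Kac
algebras. The general case is due to R. Tomatsu
\cite[Theorem 3.8]{Tomatsu} and, independently, to E. Blanchard and
S. Vaes \cite{BV}. Tomatsu's statement, Theorem \ref{main} below, also
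contains two conditions on the dual operator algebras. Its difficult
part is the passage from a mean to almost invariant vectors. The other
implications go back to E. B\'edos, R. Conti, G.J. Murphy and L. Tuset
\cite{BCT, BMT1, BMT2, BMT3}.

Tomatsu approximates the mean by normal states, takes convex
combinations, averages over the modular group, and moves from $L^1$ to
$L^2$ by the Powers--St\o rmer inequality. Modular theory is also
central in \cite{BV}; see the account in \cite{Brannan}. J. Crann
\cite{Crann} found a proof without these tools. It is an application of
his homological theorem that amenability is equivalent to
$1$-injectivity of the dual von Neumann algebra as an operator module
over its predual. K. De Commer and J. De Ro \cite{DCDR} obtained a
dynamical generalization by means of noncommutative $L^p$-spaces.

The proof given here needs no approximation of the mean, no modular
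group, no formula for the Haar weight, no Powers--St\o rmer inequality
and no injectivity. Let $P$ be the Markov operator given by the
normalized trace of a self-conjugate representation. If $P$ has norm
less than $r<1$ on $L^2$, a geometric series produces a strictly
positive $F$ with $PF\le rF$. The gradient of $\log F$ is then bounded,
and the mean sends it to a matrix. This matrix has normalized trace at
most $\log r<0$ by concavity, but it is similar to minus its transpose.
The contradiction shows that $P$ has norm one, and almost invariant
vectors follow at once.

For ordinary groups, averaging the logarithmic gradient of a harmonic
function is a known device. R. Dougall and R. Sharp
\cite[Section 5]{DS} use it for a Kesten criterion and attribute it to
T. Roblin \cite{Roblin}. Green kernels on discrete quantum groups were
studied in \cite{NTMartin}, and our last step is a form of the quantum
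Kesten criterion \cite{Banica}. What we add is Lemma \ref{key}, which
makes the device work for noncommuting $F$ without unimodularity, and
the resulting proof of the theorem. We have not found this route in the
literature. The easier implications are included, with their usual
proofs, so that the whole theorem is proved here.

\section{Notation for quantum groups}

We write $\iota$ for identity maps, $\tr$ for the normalized trace on
$\Ma_n=\Ma_n(\C)$, and $\om_\xi$ for the functional
$x\mapsto\langle x\xi,\xi\rangle$.

\subsection{The multiplicative unitary and the dual}

Let $(M,\De)$ be a locally compact quantum group in the sense of
\cite{KV}, with left Haar weight $\vph$. We let $M$ act on the GNS space
$H$ of $\vph$, and $\La$ is the GNS map on
$n_\vph=\{x\in M\mid\vph(x^*x)<\infty\}$. The multiplicative unitary
$W\in M\oti B(H)$ is determined by
\begin{equation}\label{W}
(\om\oti\iota)(W^*)\La(x)=\La\big((\om\oti\iota)\De(x)\big),
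\qquad \om\in M_*,\ x\in n_\vph .
\end{equation}
It satisfies $\De(x)=W^*(1\oti x)W$ and
$W_{12}W_{13}W_{23}=W_{23}W_{12}$. The map
$\la(\om)=(\om\oti\iota)(W)$ is multiplicative for the convolution
$\om*\theta=(\om\oti\theta)\De$. The norm closure of $\la(M_*)$ is a
$C^*$-algebra $\haA$, and $\haM=\haA''$.

\subsection{Discrete quantum groups}

From now on $(M,\De)$ is discrete, that is, its dual is compact. We use
the following basic facts; see \cite{ER, VD} and
\cite[Chapters 1 and 2]{NT}.

The algebra $M$ is an $\ell^\infty$-direct sum
$\bigoplus_{\al\in I}B(H_\al)$ with $n_\al=\dim H_\al<\infty$. The set
$I$ may be uncountable. Let $\pi_\al$ be the projection onto the block
$B(H_\al)$ and $z_\al$ the unit of this block. Put
$z_E=\sum_{\al\in E}z_\al$ for $E\subset I$, and let $M_c$ be the
algebraic direct sum of the blocks.

\begin{enumerate}
\item[(D1)] $M_c\subset n_\vph$, and $H$ is the orthogonal sum of the
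spaces $z_\al H=\La(Mz_\al)$.

\item[(D2)] For $x,y\in M_c$, both $\De(x)(y\oti1)$ and $\De(x)(1\oti y)$
lie in the algebraic tensor product of $M_c$ with itself.

\item[(D3)] There is an index $0\in I$ with $n_0=1$ such that
$\vep=\pi_0$ satisfies $(\vep\oti\iota)\De=\iota$. By \eqref{W},
$(\vep\oti\iota)(W)=1$.

\item[(D4)] There is an involution $\al\mapsto\bar\al$ of $I$ with
$n_{\bar\al}=n_\al$, and there are vectors
$t_\al\in H_\al\oti H_{\bar\al}$ with invertible coefficient matrices,
such that $(\pi_\al\oti\pi_{\bar\al})(\De(x))t_\al=\vep(x)t_\al$ for
$x\in M$.
\end{enumerate}

A \emph{representation} will be a unital normal $*$-homomorphism
$\pi\colon M\to\Ma_n$. It vanishes on all but finitely many blocks. We
call $\pi$ \emph{self-conjugate} if there is a unit vector
$t=\sum_{i,j}T_{ij}\,e_i\oti e_j\in\C^n\oti\C^n$, with $T$ invertible,
such that
\begin{equation}\label{t}
(\pi\oti\pi)(\De(x))\,t=\vep(x)\,t,\qquad x\in M .
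\end{equation}
If $E=\bar E$ is finite and nonempty, the representation of $M$ on
$z_EH$ is self-conjugate. Indeed, it consists of $n_\al$ copies of
$\pi_\al$ for each $\al\in E$. Pair the $k$-th copy of $\pi_\al$ with the
$k$-th copy of $\pi_{\bar\al}$ by $t_\al$, sum over $\al$ and $k$, and
normalize.

\section{Amenability of discrete quantum groups}

\begin{defn}
A state $m$ on $M$ is a \emph{left invariant mean} if
$m((\om\oti\iota)\De(x))=\om(1)m(x)$ for all $\om\in M_*$ and $x\in M$.
Right invariance is defined with $\iota\oti\om$ in place of
$\om\oti\iota$. An \emph{invariant mean} has both properties.
\end{defn}

\begin{rem}\label{twosided}
If a left invariant mean $m$ exists, so does an invariant mean
\cite[Proposition 3]{DQV}. One can take
$x\mapsto m((\iota\oti m')\De(x))$, where $m'$ is the composition of $m$
with the unitary antipode.
\end{rem}

\begin{defn}
$(M,\De)$ is \emph{strongly Voiculescu amenable} if some net of unit
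vectors $\xi_j\in H$ satisfies
$\|W^*(\eta\oti\xi_j)-\eta\oti\xi_j\|\to0$ for every $\eta\in H$.
\end{defn}

A state $\varrho$ on $\haM$ is \emph{$\haA$-linear} if
$\varrho(axb)=\varrho(a)\varrho(x)\varrho(b)$ for $a,b\in\haA$ and
$x\in\haM$.

\begin{thm}[Tomatsu]\label{main}
For a discrete quantum group $(M,\De)$, the conditions below are
equivalent.
\begin{enumerate}
\item $(M,\De)$ has an invariant mean.
\item $(M,\De)$ is strongly Voiculescu amenable.
\item $\haA$ is nuclear and has a character.
\item $\haM$ is injective and has an $\haA$-linear state.
\end{enumerate}
\end{thm}

We treat the easier implications first. They use three general facts,
for which see \cite{BO}. A unital $C^*$-algebra is nuclear if its
identity map is a pointwise norm limit of unital completely positive
maps of finite rank. A nuclear $C^*$-algebra generates an injective von
Neumann algebra. Finally, a state $m$ that is multiplicative on a
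$C^*$-subalgebra $B$ satisfies $m(axb)=m(a)m(x)m(b)$ for $a,b\in B$ and
all $x$.

\begin{proof}[Proof of Theorem \ref{main},
$(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$]
\

$(2)\Rightarrow(3)$. By (D1) we may choose the net so that
$\xi_j=\La(x_j)$ with $x_j\in M_c$. The contractions
$b_j=(\iota\oti\om_{\xi_j})(W)\in M$ converge weakly to $1$. Hence
$\om_{\xi_j}(\la(\om))=\om(b_j)\to\om(1)$, so
$|\om(1)|\le\|\la(\om)\|$. Thus $\la(\om)\mapsto\om(1)$ extends to a
character of $\haA$.

By \eqref{W} we have $b_j^*=(\iota\oti\vph)((1\oti x_j^*)\De(x_j))$, so
$b_j\in M_c$ by (D2). Consider the unital completely positive maps
$\Phi_j(a)=(\iota\oti\om_{\xi_j})(W(a\oti1)W^*)$ on $\haA$. The pentagon
equation gives $(\iota\oti\Phi_j)(W)=W(b_j\oti1)$, that is,
\[
\Phi_j(\la(\om))=\la\big(\om(\,\cdot\,b_j)\big).
\]
So $\Phi_j$ maps $\haA$ into a finite dimensional subspace of $\haA$. If
$\om$ is supported on finitely many blocks, then
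$\om(\,\cdot\,b_j)\to\om$ in norm. Such $\om$ are dense in $M_*$, so
$\Phi_j\to\iota$ pointwise in norm, and $\haA$ is nuclear.

$(3)\Rightarrow(4)$. The algebra $\haM=\haA''$ is injective, and any
state extending the character is $\haA$-linear.

$(4)\Rightarrow(1)$. Extend the $\haA$-linear state to a state $m$ on
$B(H)$. It is multiplicative on $\haA$. The unitary matrix
$(u_{ij})=(\pi_\al\oti\iota)(W)$ has entries in $\haA$. For $x\in M$,
the $(i,j)$ entry of $(\pi_\al\oti\iota)\De(x)$ is
$\sum_k u_{ki}^*xu_{kj}$, and
\[
m\Big(\sum_k u_{ki}^*xu_{kj}\Big)
=m\Big(\sum_k u_{ki}^*u_{kj}\Big)m(x)=\delta_{ij}\,m(x).
\]
As $\al$ is arbitrary, $m|_M$ is left invariant. Now apply Remark
\ref{twosided}.
\end{proof}

We turn to $(1)\Rightarrow(2)$. For a representation
$\pi\colon M\to\Ma_n$, put
\[
\De_\pi=(\pi\oti\iota)\De,\qquad
P=(\tr\oti\iota)\De_\pi,\qquad
\chi=\big((\tr\circ\pi)\oti\iota\big)(W^*).
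\]
Then $\|\chi\|\le1$, and \eqref{W} says that $\La(Px)=\chi\La(x)$ for
$x\in n_\vph$.

Let $\tM=\prod_\al B(H_\al)$ be the algebra of all families of matrices,
bounded or not. Order, limits and functional calculus in $\tM$ and in
$\Ma_n\oti\tM$ are taken block by block, and $x>0$ means that every
block of $x$ is positive definite. Since $(\pi\oti\pi_\be)\De$ is a
representation, each block of $\De_\pi(x)$ depends on only finitely many
blocks of $x$. So $\De_\pi$ extends to a unital $*$-homomorphism
$\tM\to\Ma_n\oti\tM$, which commutes with functional calculus, and $P$
extends to a positive map on $\tM$.

\begin{lem}\label{green}
If $r>\|\chi\|$, there is $F>0$ in $\tM$ with $PF\le rF$.
\end{lem}

\begin{proof}
Suppose first that $I$ is countable. Choose
$x=\sum_\al a_\al z_\al\in n_\vph$ with all $a_\al>0$. Since
$\|\La(P^kx)\|\le\|\chi\|^k\|\La(x)\|$, the series
\[
F=\sum_{k\ge0}r^{-k}P^kx
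\]
converges in every block. We have $F\ge x>0$ and $PF=r(F-x)\le rF$.

In general, join $\be,\ga\in I$ by an edge if $z_\be P(z_\ga)\ne0$. For
fixed $\be$ there are finitely many such $\ga$, as noted above, and for
fixed $\ga$ there are finitely many such $\be$, by (D2). So the
connected components of this graph are countable. Being positive, $P$
acts separately on the blocks of each component, and we carry out the
construction on each of them.
\end{proof}

Recall that $\log$ is operator monotone and operator concave on
positive definite matrices \cite[Chapter V]{Bhatia}. We need the
following standard inequalities.

\begin{lem}\label{matrix}
Let $X\ge0$ in $\Ma_n\oti\tM$. Then
$X\le n^2\big(1\oti(\tr\oti\iota)(X)\big)$. If $X>0$, then
$(\tr\oti\iota)(\log X)\le\log\big((\tr\oti\iota)(X)\big)$.
\end{lem}

\begin{proof}
Let $v$ run over the $n^2$ products of powers of the clock and shift
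unitaries in $\Ma_n$. For every $Z\in\Ma_n\oti\tM$,
\[
1\oti(\tr\oti\iota)(Z)=n^{-2}\sum_v(v\oti1)Z(v\oti1)^* .
\]
The first inequality comes from the term $v=1$, and the second from
concavity of $\log$.
\end{proof}

The next lemma is the only place where the mean is used.

\begin{lem}\label{key}
Suppose that $M$ has a left invariant mean $m$ and that $\pi$ is
self-conjugate. If $F>0$ in $\tM$ and $r>0$ satisfy $PF\le rF$, then
$r\ge1$.
\end{lem}

\begin{proof}
Put $L=\log F$ and
\[
c=\De_\pi(L)-1\oti L\in\Ma_n\oti\tM .
\]
Apply Lemma \ref{matrix} to $X=\De_\pi(F)$. It gives
$\De_\pi(F)\le n^2r(1\oti F)$ and $PL\le\log(PF)$. By monotonicity of
$\log$, with $K=\log(n^2r)$,
\begin{equation}\label{upper}
c\le K,\qquad (\tr\oti\iota)(c)\le\log r .
\end{equation}

Let $t$ and $T$ be as in \eqref{t}, and regard $t\oti1$ as a column with
entries in $\tM$. Coassociativity, \eqref{t} and (D3) give
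$(\iota\oti\De_\pi)(\De_\pi(x))(t\oti1)=t\oti x$ for $x\in M$. This
remains true for $x\in\tM$, because each block of the identity involves
finitely many blocks of $x$. Since
\[
(\iota\oti\De_\pi)(c)+1\oti c
=(\iota\oti\De_\pi)(\De_\pi(L))-1\oti1\oti L,
\]
we obtain
\begin{equation}\label{cocycle}
\big((\iota\oti\De_\pi)(c)+1\oti c\big)(t\oti1)=0 .
\end{equation}

We claim that $c$ is bounded. Put $Y=K-c\ge0$. The state
$\sigma(a)=\om_t(1\oti a)$ on $\Ma_n$ is faithful because $T$ is
invertible, so $\tr\le\kappa\sigma$ for some $\kappa>0$. By
\eqref{cocycle},
\[
(\sigma\oti\iota)(Y)
\le(\om_t\oti\iota)\big((\iota\oti\De_\pi)(Y)+1\oti Y\big)=2K .
\]
Lemma \ref{matrix} now gives $0\le Y\le2n^2\kappa K$. Thus
$c\in\Ma_n\oti M$.

We may therefore form the matrix $C=(\iota\oti m)(c)\in\Ma_n$. Left
invariance gives $(\iota\oti m)\De_\pi(x)=m(x)1$ for $x\in M$, in
particular for the entries of $c$. Applying $m$ to the entries of
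\eqref{cocycle}, we get
\[
(C\oti1+1\oti C)\,t=0,\qquad\text{that is,}\qquad
CT+TC^{\mathsf T}=0 .
\]
So $C$ is similar to $-C^{\mathsf T}$, and $\tr C=0$. By \eqref{upper},
\[
0=\tr C=m\big((\tr\oti\iota)(c)\big)\le\log r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)\Rightarrow(2)$]
Let $E\subset I$ be finite with $0\in E=\bar E$, and let $\pi$ be the
representation of $M$ on $z_EH$. It is self-conjugate, so Lemmas
\ref{green} and \ref{key} give $\|\chi\|=1$.

Take an orthonormal basis $e_1,\dots,e_n$ of $z_EH$ with $e_1\in z_0H$.
Given $\delta>0$, choose unit vectors $\xi,\zeta\in H$ with
$\re\langle\chi\xi,\zeta\rangle\ge1-\delta$. Then
\[
\sum_{i=1}^n\|W^*(e_i\oti\xi)-e_i\oti\zeta\|^2
=2n\big(1-\re\langle\chi\xi,\zeta\rangle\big)\le2n\delta .
\]
By (D3), the term $i=1$ equals $\|\xi-\zeta\|^2$. Hence
$\|W^*(e_i\oti\xi)-e_i\oti\xi\|\le2\sqrt{2n\delta}$ for all $i$. Taking
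$\delta$ small, we find for each $k\in\N$ a unit vector $\xi_{E,k}$ such
that
\[
\|W^*(\eta\oti\xi_{E,k})-\eta\oti\xi_{E,k}\|
\le k^{-1}\|z_E\eta\|+2\|\eta-z_E\eta\|,\qquad\eta\in H .
\]
The right hand side tends to $0$ as $E$ and $k$ increase, so the net
$(\xi_{E,k})$ satisfies (2).
\end{proof}

We close with a comment on the hypotheses. The failure of unimodularity
is reflected in the matrix $T$, which need not be a multiple of a
unitary. It causes no extra work, because only the invertibility of $T$
is used and the trace is invariant under similarity. Discreteness, on
the other hand, supplies the finite dimensional representations on which
Lemmas \ref{matrix} and \ref{key} depend. The argument does not settle
the corresponding question for general locally compact quantum groups.

\end{document}
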